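# Population Protocols with Leaders: Tightening Leroux's Bound to Obtain Optimal State Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population protocols with two leaders can compute the predicate $m\ge\eta$ with $O(\log\log\eta)$ states for infinitely many thresholds $\eta$ (Blondin, Esparza, and Jaax, 2018). Whether this is optimal was left open. Leroux (2022) proved that $\Omega((\log\log\eta)^{1/2-\varepsilon})$ states are necessary, which leaves a quadratic gap. We settle the question by proving that $\Omega(\log\log\eta)$ states are necessary. The proof builds on the thin configurations that Künnemann, Mazowiecki, Schütze, Sinclair-Banks, and Węgrzycki introduced for coverability in vector addition systems.

We also determine how much leaders help. The largest threshold computable with $d$ states and $\ell$ leaders is $(\ell+1)\cdot2^{2^{\Theta(d)}}$, uniformly in $\ell$. The same upper bound holds for the numbers in a semilinear representation of any predicate that such a protocol computes.

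## 1 Introduction

Population protocols model networks of anonymous finite-state agents that interact in pairs [1]. The input is the number of agents that start in each input state. A fixed group of further agents, the *leaders*, may assist the computation. A protocol computes a predicate if the agents eventually agree, and keep agreeing, on its value. The computable predicates are exactly the semilinear ones [2]. Since agents are meant to be very simple devices, such as molecules, a basic question is how many states a given predicate requires.

The standard test case is the *threshold predicate* $m\ge\eta$, where $m$ is the number of input agents. In 2018, Blondin, Esparza, and Jaax [4] showed that two leaders and $O(\log\log\eta)$ states suffice for infinitely many $\eta$. They left open whether still fewer states can suffice. Czerner and Esparza [6] gave the first general lower bound for protocols with leaders, which was inverse-Ackermannian. Leroux [12] then proved that a protocol with $d$ states and $\ell$ leaders satisfies
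$$\eta\le(\ell+2)^{2^{O(d^2\log d)}}.$$
To our knowledge, this is the best published bound. We make the second exponent linear and remove $\ell$ from the base.

> **Result 1:** If a population protocol with $d$ states and $\ell$ leaders computes $m\ge\eta$, then $\eta\le(\ell+1)\cdot2^{2^{O(d)}}$ (Theorem 3.2). Hence $\Omega(\log\log\eta)$ states are necessary, even with $\eta^{1-\varepsilon}$ leaders (Corollary 3.3).

This matches the construction in [4]. At the other extreme, six states suffice when there are $\eta$ leaders [12]. We show that Result 1 gives the correct trade-off throughout the range in between.

> **Result 2:** The largest threshold computable with $d$ states and $\ell$ leaders is $(\ell+1)\cdot2^{2^{\Theta(d)}}$ (Theorem 4.1 and Corollary 4.2).

The upper bound extends from thresholds to all predicates, with any number of variables.

> **Result 3:** Every predicate computed with $d$ states and $\ell$ leaders is a union of linear sets whose bases have norm at most $(\ell+1)\cdot2^{2^{O(d)}}$ and whose periods have norm at most $2^{2^{O(d)}}$ (Theorem 5.1).

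Results 1 and 3 remain true when interactions involve any fixed number of agents and may create or destroy agents. They therefore also apply to chemical reaction networks that stably decide a predicate.

**Organisation and Overview.** Section 3 proves Result 1. We take a run that rejects the input $\eta-1$ and turn it into a run that rejects a larger input. To do so, we first reach a configuration in which some counters are confined to a strongly connected graph with $V$ vertices and all other counters are large. We then solve a linear system over the effects of cycles in that graph.

Our solution may use cycles with negative multiplicities. We realise it as the *difference* between two runs: the original run takes the negative cycles, and the modified run takes the positive ones. The large counters therefore only have to last for these two runs. They need not be pumpable, which avoids the iteration responsible for the $d^2$ in Leroux's bound.

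A second obstacle remains. A system of $d$ equations may only have solutions of size $V^{\Omega(d)}$. If every step of Rackoff's induction had to leave a gap of that size, the second exponent would be $d\log d$, even with thin configurations. We instead apply thinness $O(d)$ times with shifted bounds, which arranges the counters in layers. We select a layer such that, for every $r$, the next $r$ layers contain at most $r$ counters. The equations can then be handled a few at a time, and a gap of constant exponent between layers is enough.

Section 4 proves Result 2 by running a construction of Mayr and Meyer once per leader. Section 5 derives Result 3 from the main lemma of Section 3.

**Related Work.** Rackoff [14] bounded the length of covering runs by an induction that ignores large counters. Künnemann et al. [11] improved his bound from $n^{2^{O(d\log d)}}$ to $n^{2^{O(d)}}$. Their idea is to bound each counter according to its rank in sorted order, and to count the resulting *thin* configurations. Definition 3.6 is a shifted version of their definition, and Lemmas 3.7 and 3.8 follow their induction. Thinness has since been applied to backward coverability [15] and to the geometric dimension of vector addition systems [7].

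The closest work to ours is Leroux's [12]. We take from it the plan of reaching a bottom component of a projected net and solving a linear system over its cycles. The fact that stability depends only on small counter values is used in [2, 6, 12]. Jančar, Leroux, and Valůšek [10] use projected nets and integer lattices in their study of structural liveness. The way we split zero-sum multisets with the Steinitz lemma comes from integer programming [8]. The new ingredients are the comparison of two runs and the layered construction that makes both runs executable.

As for constructions, Blondin et al. [3] give protocols of polynomial size for quantifier-free Presburger formulas. Czerner [5] obtains doubly exponential thresholds without leaders. A doubly exponential upper bound on leaderless thresholds is proved in [6].

## 2 Preliminaries

Vectors are written in bold, and $\mathbf v[p]$ is the entry of $\mathbf v$ at index $p$. We write $\|\mathbf v\|$ for the maximum norm, $\mathbf e_p$ for a unit vector, and $\mathbf v|_I$ for the restriction to an index set $I$. Comparisons and minima are componentwise. Logarithms have base two.

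A *Petri net* has a set $P$ of $d\ge1$ *places* and a finite set of *transitions* $(\mathbf u,\mathbf u')\in\mathbb N^P\times\mathbb N^P$. It has *width* $n\ge2$ if, in every transition, the entries of $\mathbf u$ and the entries of $\mathbf u'$ each sum to at most $n$. A *configuration* is a vector $\mathbf x\in\mathbb N^P$. It *marks* $p$ if $\mathbf x[p]>0$.

The transition $(\mathbf u,\mathbf u')$ is *enabled* at $\mathbf x$ if $\mathbf x\ge\mathbf u$, and firing it adds its *effect* $\mathbf u'-\mathbf u$. A word $\pi$ of transitions is enabled at $\mathbf x$ if its transitions can be fired in order. This gives a *run* $\mathbf x\xrightarrow{\pi}\mathbf x+\mathrm{eff}(\pi)$. We write $\mathrm{len}(\pi)$ for the number of transitions in $\pi$.

The *projection* of the net onto $I\subseteq P$ is obtained by deleting all other places. A word is *$I$-enabled* at $\mathbf x$ if it is enabled at $\mathbf x|_I$ in this projection. Its effect is still taken in $\mathbb Z^P$. The following facts are immediate.

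**Observation 2.1.** *Every word satisfies $\|\mathrm{eff}(\pi)\|\le n\cdot\mathrm{len}(\pi)$. A word enabled at $\mathbf x$ is enabled at every $\mathbf x'\ge\mathbf x$. If $\pi$ is $I$-enabled at $\mathbf x$ and $\mathbf x[p]\ge n\cdot\mathrm{len}(\pi)$ for all $p\notin I$, then $\pi$ is enabled at $\mathbf x$.*

A *protocol* is a Petri net together with input places $\Sigma\subseteq P$, a configuration $\mathbf c_0$, and an output in $\{0,1\}$ for each place. Places are also called *states*, and tokens are called *agents*. The number $\ell$ of *leaders* is the sum of the entries of $\mathbf c_0$. In a *population protocol*, every transition consumes two agents and produces two agents, so $n=2$.

A configuration is *$b$-stable* if no configuration reachable from it marks a place whose output differs from $b$. It *settles on $b$* if every configuration reachable from it can reach a $b$-stable one. A protocol *computes* $\varphi\colon\mathbb N^\Sigma\to\{0,1\}$ if every initial configuration $\mathbf c_0+\mathbf v$ with at least two agents settles on $\varphi(\mathbf v)$ and cannot reach a $(1-\varphi(\mathbf v))$-stable configuration. For population protocols, the second condition follows from the first, and this is equivalent to the usual definition by fair executions.

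We need two standard facts about integer vectors. In a sum of vectors from a set, repetitions are allowed.

**Lemma 2.2** (cf. [16]). *Let $X\subseteq\mathbb Z^d$ consist of vectors of norm at most $U$, where $U\ge1$. Let $\Delta\ge d!\,U^d$ and $\mathbf h\in\mathbb Z^d$. Then one of the following holds.*

*(a) For some integer $1\le\delta\le\Delta$, the vector $\delta\mathbf h$ is a sum of at most $d\Delta\|\mathbf h\|$ vectors from $X$.*

*(b) Some $\mathbf a\in\mathbb Z^d$ with $\|\mathbf a\|\le\Delta$ satisfies $\mathbf a\cdot\mathbf h>0$ and $\mathbf a\cdot\mathbf z\le0$ for all $\mathbf z\in X$.*

*Proof.* Suppose $\mathbf h$ lies in the cone generated by $X$. By Carathéodory's theorem, it is a non-negative combination of linearly independent vectors from $X$. Cramer's rule gives (a).

Otherwise, Farkas' lemma gives a real vector $\mathbf a$ that satisfies the inequalities in (b). Intersect the cone $\{\mathbf a':\mathbf a'\cdot\mathbf z\le0\text{ for all }\mathbf z\in X\}$ with an orthant containing $\mathbf a$. The result is a pointed cone, so one of its extreme rays has positive product with $\mathbf h$. That ray is spanned by a vector of signed $(d-1)\times(d-1)$ minors of the constraint matrix, which has norm at most $\Delta$. ∎

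**Lemma 2.3** (cf. [8]). *Let $r,U\ge1$ be integers. Consider a finite multiset of integer vectors of dimension at most $r$ and norm at most $U$, with sum zero. It can be partitioned into zero-sum multisets of at most $(2rU+1)^r$ elements each.*

*Proof.* By the Steinitz lemma [9], the vectors can be ordered so that all partial sums have norm at most $rU$. If there are more than $(2rU+1)^r$ vectors, then two proper prefixes have the same sum. Split off the vectors between them, and repeat on both parts. ∎

## 3 Improved Bounds on the Largest Threshold

Throughout this section, we fix a protocol with $d$ states, $\ell$ leaders, and width $n$. The bound that we improve is the following.

**Theorem 3.1** (Leroux [12]). *If the protocol computes $m\ge\eta$, then $\eta\le(4+4n+2\ell)^{d^{(d+2)^2}}$.*

**Theorem 3.2.** *If the protocol computes $m\ge\eta$, then $\eta\le(\ell+1)\cdot n^{16^{5d+5}}$.*

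Setting $n=2$ and taking logarithms twice gives the lower bound on the number of states.

**Corollary 3.3.** *Let $\eta\ge2(\ell+1)$. A population protocol with $\ell$ leaders that computes $m\ge\eta$ has at least $\frac1{20}\log\log\frac{\eta}{\ell+1}-1$ states.*

We prove a more general lemma, which is used again in Section 5. Define
$$M_i:=n^{16^i},\qquad \Delta:=M_{3d+1},\qquad H:=M_{4d+1},\qquad R:=M_{5d+4}.$$
Since $M_{i+d}=M_i^{16^d}$, we have
$$d!\,M_{2d+1}^{\,d}\le\Delta,\qquad d!\,\Delta^d\le H,\qquad \Delta^{2^d}\le H.$$

**Definition 3.4** (Aligned Vector). A vector $\mathbf h\in\mathbb N^P$ with $\|\mathbf h\|\le H$ is *aligned* with a configuration $\mathbf c$ if every $\mathbf a\in\mathbb Z^P$ with $\|\mathbf a\|\le\Delta$ and $\mathbf a\cdot\mathbf h>0$ satisfies $\mathbf a\cdot\mathbf c>R$.

Informally, $\mathbf c$ already lies far out in the direction $\mathbf h$.

**Lemma 3.5.** *Let $\mathbf h$ be aligned with $\mathbf c$. There is an integer $1\le\delta\le H$, determined by $\mathbf h$ and $\min(\mathbf c,R)$, with the following property. If $\mathbf c$ settles on $b$, then $\mathbf c+\delta\mathbf h$ can reach a $b$-stable configuration.*

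*Proof of Theorem 3.2.* Let $\iota$ be the input state, and suppose that $\eta-1>R+\Delta\ell$. The configuration $\mathbf c=\mathbf c_0+(\eta-1)\mathbf e_\iota$ settles on $0$. If $\|\mathbf a\|\le\Delta$ and $\mathbf a[\iota]\ge1$, then $\mathbf a\cdot\mathbf c\ge\eta-1-\Delta\ell>R$. Hence $\mathbf e_\iota$ is aligned with $\mathbf c$.

By Lemma 3.5, a $0$-stable configuration is reachable on some input $\eta-1+\delta\ge\eta$. This is a contradiction. Therefore $\eta\le R+1+\Delta\ell\le(\ell+1)M_{5d+5}$. ∎

It remains to prove Lemma 3.5.

### Thin Configurations and Layers

**Definition 3.6** ($t$-Thin Configuration). Let $I\subseteq P$ and $t\in\mathbb N$. A vector in $\mathbb N^I$ is *$t$-thin* if its $j$-th smallest entry is less than $M_{t+j}$ for every $1\le j\le|I|$.

For $k=|I|$, the number of $t$-thin vectors is at most
$$k!\prod_{j=1}^{k}M_{t+j}\ \le\ M_{t+k}^{1/2}\cdot M_{t+k}^{16/15}\ \le\ M_{t+k}^2.\tag{1}$$

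We call $\mathbf x\in\mathbb N^I$ *$t$-bottom* if, in the projection onto $I$, every configuration reachable from $\mathbf x$ is $t$-thin and can reach $\mathbf x$. Every configuration reachable from a $t$-bottom one is again $t$-bottom.

**Lemma 3.7.** *Let $I\subseteq P$, $t\in\mathbb N$, and $\mathbf c\in\mathbb N^I$. In the projection onto $I$, there is a run of length at most $2M_{t+|I|}^2$ from $\mathbf c$ to some $\mathbf x$, and there is a set $I'\subseteq I$, such that $\mathbf x|_{I'}$ is $t$-bottom and $\mathbf x[p]\ge\frac12M_{t+|I'|+1}$ for all $p\in I\setminus I'$.*

*Proof.* We use induction on $k=|I|$. Suppose first that every configuration reachable from $\mathbf c$ is $t$-thin, which includes the case $k=0$. Take a shortest run into a bottom strongly connected component, and set $I'=I$. By (1), the run has length less than $M_{t+k}^2$.

Otherwise, take a shortest run to a configuration $\mathbf z$ that is not $t$-thin. By (1), it has length at most $M_{t+k}^2$. For some $1\le j\le k$, the $j$-th smallest entry of $\mathbf z$ is at least $M_{t+j}$. Let $J$ consist of the places of the $j-1$ smallest entries.

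The inductive hypothesis for $\mathbf z|_J$ gives a set $I'\subseteq J$ and a word of length at most $2M_{t+j-1}^2$. Since $2nM_{t+j-1}^2\le\frac12M_{t+j}$, this word is enabled at $\mathbf z$. It leaves at least $\frac12M_{t+j}\ge\frac12M_{t+|I'|+1}$ tokens on every place of $I\setminus J$. The total length is at most $M_{t+k}^2+2M_{t+j-1}^2\le2M_{t+k}^2$. ∎

The same induction gives the coverability bound of [11]. We include the form that we need, with our constants.

**Lemma 3.8** (cf. [11, 12]). *Let $\mathbf y$ be $b$-stable. Let $\mathbf u\in\mathbb N^P$ vanish on every place $p$ with $\mathbf y[p]<M_{d+1}$. Then $\mathbf y+\mathbf u$ is $b$-stable.*

*Proof.* We first show that if a place $q\in I$ can be marked from some configuration in the projection onto $I$, then it can be marked within $2M_{|I|}^2$ steps. Take a shortest run that marks $q$. If all its configurations are $0$-thin, use (1).

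Otherwise, let $\mathbf z$ be its first configuration that is not $0$-thin, and define $j$ and $J$ as in the previous proof. The run reaches $\mathbf z$ within $M_{|I|}^2$ steps. If $q\notin J$, then $\mathbf z$ marks $q$. If $q\in J$, then by induction some word of length at most $2M_{j-1}^2$ marks $q$ from $\mathbf z|_J$. This word is enabled at $\mathbf z$, which proves the bound.

Now suppose that $\mathbf y+\mathbf u$ can mark a place $q$ whose output differs from $b$. It can do so by a word of length at most $2M_d^2$. Since $2nM_d^2\le M_{d+1}$, this word is enabled at $\mathbf y$ by Observation 2.1. Stability gives $\mathbf y[q]=0$, so $\mathbf u[q]=0$. The word therefore also marks $q$ from $\mathbf y$, a contradiction. ∎

Next we apply Lemma 3.7 repeatedly, lowering the shift each time.

**Lemma 3.9.** *Let $T\in\mathbb N$ and $\mathbf c\in\mathbb N^P$. There are a run $\mathbf c\xrightarrow{\sigma}\mathbf x$ with $\mathrm{len}(\sigma)\le M_{T+d+1}$ and sets $I_0\subseteq\dots\subseteq I_T\subseteq I_{T+1}=P$ with the following property. Write $N_t:=M_{t+|I_t|}$. For every $t\le T$, the vector $\mathbf x|_{I_t}$ is $t$-bottom, and $\mathbf x[p]\ge N_t^{14}$ for all $p\notin I_t$.*

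*Proof.* We work in stages $t=T,T-1,\dots,0$. Stage $t$ applies Lemma 3.7, with shift $t$, to the current configuration restricted to $I_{t+1}$. This yields a word $\sigma_t$ and a set $I_t\subseteq I_{t+1}$. Let $\sigma=\sigma_T\cdots\sigma_0$.

We have $N_{t+1}\ge N_t^{16}$ and $\mathrm{len}(\sigma_t)\le2N_{t+1}^{1/8}\le\frac12N_{t+1}$. Summing gives
$$\mathrm{len}(\sigma_{t-1}\cdots\sigma_0)\le N_t\qquad\text{for all }0\le t\le T+1.$$
The case $t=T+1$ is the required bound on $\mathrm{len}(\sigma)$.

Places in $I_0$ are taken into account by every stage. A place in $I_{t+1}\setminus I_t$ is taken into account by stages $T,\dots,t$, after which it holds at least $\frac12N_t^{16}$ tokens. During the remaining stages it holds at least $\frac12N_t^{16}-nN_t\ge N_t^{14}$ tokens, so it never disables a transition. Hence $\sigma$ is enabled at $\mathbf c$. Since $N_t$ increases with $t$, the bounds on $\mathbf x[p]$ follow. Finally, the restriction to $I_t$ is $t$-bottom after stage $t$, and it remains so. ∎

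### Exchanging Runs

The next lemma is the core of the proof. Part (i) says that all future behaviour stays close to a lattice with small generators. Part (ii) says that vectors of this lattice occur as differences between actual runs. The bound on the generators does not depend on $T$.

**Lemma 3.10.** *Let $T\ge d$ and $\mathbf c\in\mathbb N^P$. There are a run $\mathbf c\xrightarrow{\sigma}\mathbf x$ with $\mathrm{len}(\sigma)\le M_{T+d+1}$, a set $I\subseteq P$, and a set $Z=-Z\subseteq\mathbb Z^P$ of vectors of norm at most $M_{2d+1}$, such that the following hold.*

*(i) If $\rho$ is $I$-enabled at $\mathbf x$, then $(\mathbf x+\mathrm{eff}(\rho))[p]<M_{T+d}$ for all $p\in I$. Moreover, $\mathrm{eff}(\rho)$ is a sum of vectors from $Z$ plus a vector of norm at most $M_{2d+1}$.*

*(ii) Let $\mathbf w_1,\dots,\mathbf w_k$ vanish on $I$, where $k\le M_T$, and let each be a sum of at most $M_T$ vectors from $Z$. Then there are words $\pi,\pi_1,\dots,\pi_k$, all enabled at $\mathbf x$, with $\mathrm{eff}(\pi_j)=\mathrm{eff}(\pi)+\mathbf w_j$ for every $j$.*

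Take $\sigma$, $\mathbf x$, $I_t$, and $N_t$ from Lemma 3.9, and set $I=I_T$. For $t\le T$, let $G_t$ be the graph of configurations reachable from $\mathbf x|_{I_t}$ in the projection onto $I_t$, with edges labelled by transitions. It is strongly connected, and by (1) it has at most $N_t^2$ vertices.

A *$t$-cycle* is a word that is $I_t$-enabled at $\mathbf x$ and whose effect vanishes on $I_t$. A concatenation of $t$-cycles is a $t$-cycle. By Observation 2.1 and Lemma 3.9,
$$\text{every $t$-cycle of length at most }N_t^{13}\text{ is enabled at }\mathbf x.\tag{2}$$

As in the rising sun lemma, choose $s\in\{0,\dots,T\}$ to maximise $|I_s|-s$. Comparison with the index $0$ gives $s\le|I_s|\le d$, so $N_s\le M_{2d}$. Comparison with larger indices gives
$$|I_t\setminus I_s|\le t-s\qquad\text{for all }s\le t\le T.\tag{3}$$
Define
$$Z:=\{\pm\mathrm{eff}(\gamma):\gamma\text{ is an $s$-cycle of length at most }2N_s^2\}.$$
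Every vector in $Z$ vanishes on $I_s$ and has norm at most $2nN_s^2\le N_s^4\le M_{2d+1}$.

**Claim 3.11.** *Part (i) of Lemma 3.10 holds.*

*Proof.* The first assertion holds because $\mathbf x|_I$ is $T$-bottom.

For the second, fix for each vertex $g$ of $G_s$ a shortest path $\alpha_g$ from $\mathbf x|_{I_s}$ to $g$ and a shortest path $\beta_g$ back. For an edge from $g$ to $g'$ with label $\tau$,
$$\mathrm{eff}(\tau)+\mathrm{eff}(\alpha_g)-\mathrm{eff}(\alpha_{g'})=\mathrm{eff}(\alpha_g\tau\beta_{g'})-\mathrm{eff}(\alpha_{g'}\beta_{g'}).$$
The right-hand side is a sum of two vectors from $Z$. Since $I_s\subseteq I$, the word $\rho$ labels a walk in $G_s$ from $\mathbf x|_{I_s}$ to some vertex $g$. Summing along this walk shows that $\mathrm{eff}(\rho)-\mathrm{eff}(\alpha_g)$ is a sum of vectors from $Z$. Finally, $\|\mathrm{eff}(\alpha_g)\|\le nN_s^2\le M_{2d+1}$. ∎

**Claim 3.12.** *Let $s\le t\le T$. Suppose that $\mathbf w$ is a sum of $q$ vectors from $Z$ and vanishes on $I_t$. Then there are $t$-cycles $\gamma$ and $\gamma'$, each of length at most $2qN_t^2$, with $\mathrm{eff}(\gamma')-\mathrm{eff}(\gamma)=\mathbf w$.*

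*Proof.* We use induction on $t$. For $t=s$, let $\gamma'$ concatenate the cycles that occur with a positive sign, and let $\gamma$ concatenate those that occur with a negative sign.

Suppose the claim holds for some $t<T$, and let $\mathbf w$ vanish on $I_{t+1}$. Put $r=t+1-s$. By (3), the set $I_{t+1}\setminus I_s$ has at most $r$ places. Apply Lemma 2.3 to the restrictions of the $q$ summands to these places. This partitions the summands into at most $q$ groups, and the sum of each group vanishes on $I_{t+1}$. Each group has size at most
$$(2rN_s^4+1)^r\ \le\ N_s^{6r^2}\ \le\ N_s^{6\cdot16^{r-1}}\ \le\ N_t^6.$$

Fix one group. By the inductive hypothesis, its sum is the difference between the effects of two $t$-cycles of length at most $2N_t^8$. By (2), both words are enabled at $\mathbf x$. They therefore label walks in $G_{t+1}$ that start at $\mathbf x|_{I_{t+1}}$. These walks end at the same vertex, because the sum of the group vanishes on $I_{t+1}$.

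Append to both words the same shortest path in $G_{t+1}$ back to $\mathbf x|_{I_{t+1}}$. This does not change the difference between their effects. The results are $(t+1)$-cycles of length at most $2N_t^8+N_{t+1}^2\le2N_{t+1}^2$. Concatenating over all groups gives $\gamma$ and $\gamma'$. ∎

*Proof of Lemma 3.10.* Only part (ii) remains. Claim 3.12 gives $T$-cycles $\gamma_j$ and $\gamma'_j$ with $\mathrm{eff}(\gamma'_j)-\mathrm{eff}(\gamma_j)=\mathbf w_j$. Since $M_T\le N_T$, each has length at most $2N_T^3$. Let $\pi=\gamma_1\cdots\gamma_k$, and obtain $\pi_j$ from $\pi$ by replacing $\gamma_j$ with $\gamma'_j$. All these words are $T$-cycles of length at most $2N_T^4$. By (2), they are enabled at $\mathbf x$. ∎

### Increasing the Population

We can now prove Lemma 3.5. We do not know in advance which places will be large when the protocol stabilises, so we prepare one exchange for each possibility.

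*Proof of Lemma 3.5.* Let $\bar{\mathbf c}=\min(\mathbf c,R)$ and $T=4d+2$. Apply Lemma 3.10 to $\bar{\mathbf c}$, with one fixed choice for each such vector. We obtain a run $\bar{\mathbf c}\xrightarrow{\sigma}\bar{\mathbf x}$ with $\mathrm{len}(\sigma)\le M_{5d+3}$, and sets $I$ and $Z$.

If $\bar{\mathbf c}[p]=R$, then $\bar{\mathbf x}[p]\ge R-nM_{5d+3}\ge M_{5d+2}$. Part (i), applied to the empty word, then shows that $p\notin I$. This has two consequences. First, $\mathbf x:=\mathbf c+\mathrm{eff}(\sigma)$ satisfies $\mathbf x\ge\bar{\mathbf x}$ and agrees with $\bar{\mathbf x}$ on $I$. Second, $\mathbf h$ vanishes on $I$, because alignment with $\mathbf a=\mathbf e_p$ shows that $\mathbf h[p]>0$ implies $\mathbf c[p]>R$.

*Preparing the exchanges.* Call $S\subseteq P\setminus I$ *good* if alternative (a) of Lemma 2.2 holds for $\mathbf h$ and $Z\cup\{\mathbf e_p:p\in S\}$. For each good $S$, let $\delta_S\le\Delta$ be the least suitable multiplier. Let $\delta$ be the product of these multipliers. Then $1\le\delta\le\Delta^{2^d}\le H$, and $\delta$ depends only on $\mathbf h$ and $\bar{\mathbf c}$.

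Since $Z=-Z$, for each good $S$ we can write
$$\delta\mathbf h+\mathbf w_S=\mathbf u_S.\tag{4}$$
Here $\mathbf u_S\in\mathbb N^P$ vanishes outside $S$, and $\mathbf w_S$ is a sum of at most $d\Delta H^2\le M_T$ vectors from $Z$. By (4), $\mathbf w_S$ vanishes on $I$. There are at most $2^d\le M_T$ good sets. Part (ii) thus gives a word $\pi$, and a word $\pi_S$ for each good $S$, with $\mathrm{eff}(\pi_S)=\mathrm{eff}(\pi)+\mathbf w_S$. All these words are enabled at $\bar{\mathbf x}$, and hence at $\mathbf x$.

*Stabilising.* Suppose that $\mathbf c$ settles on $b$. Then there is a run $\mathbf c\xrightarrow{\sigma\pi\rho}\mathbf y$ to a $b$-stable configuration. Let
$$S:=\{p\in P\setminus I:\mathbf y[p]\ge M_{d+1}\}.$$
We show that $S$ is good. If it is not, Lemma 2.2 gives an integer vector $\mathbf a$ with $\|\mathbf a\|\le\Delta$ and $\mathbf a\cdot\mathbf h>0$ such that $\mathbf a[p]\le0$ for all $p\in S$. Since $Z=-Z$, this vector is orthogonal to $Z$.

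The word $\pi\rho$ is $I$-enabled at $\bar{\mathbf x}$. By part (i),
$$\mathbf y=\mathbf c+\mathrm{eff}(\sigma)+\mathbf z+\mathbf r,$$
where $\mathbf z$ is a sum of vectors from $Z$ and $\|\mathbf r\|\le M_{2d+1}$. By part (i) and the definition of $S$, all entries of $\mathbf y$ outside $S$ are less than $M_{5d+2}$. Therefore
$$\mathbf a\cdot\mathbf c=\mathbf a\cdot\mathbf y-\mathbf a\cdot\mathrm{eff}(\sigma)-\mathbf a\cdot\mathbf r\le d\Delta\,(M_{5d+2}+nM_{5d+3}+M_{2d+1})\le M_{5d+3}^5\le R.$$
This contradicts alignment, so $S$ is good.

*Exchanging.* The word $\sigma\pi_S$ is enabled at $\mathbf c+\delta\mathbf h$. By (4), it leads to $\mathbf x+\mathrm{eff}(\pi)+\mathbf u_S$. Since $\mathbf u_S\ge\mathbf 0$, the word $\rho$ is enabled there, and it leads to $\mathbf y+\mathbf u_S$. This configuration is $b$-stable by Lemma 3.8. ∎

## 4 Matching Protocols for Every Number of Leaders

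In this section, we show that the doubly exponential factor and the factor $\ell$ in Theorem 3.2 can be attained together.

**Theorem 4.1.** *For all $k\ge1$ and $\ell\ge4$, there is a population protocol with $O(k)$ states and $\ell$ leaders that computes $m\ge\eta$ for some $\eta\ge(\ell-2)\cdot2^{2^k}$. The number of states does not depend on $\ell$.*

For $\ell\le3$ we use Czerner's theorem [5]: for every $k$, some leaderless population protocol with $O(k)$ states computes a threshold of at least $2^{2^k}$. Together with Theorem 3.2, this yields the following.

**Corollary 4.2.** *Let $\eta_{\max}(d,\ell)$ be the largest threshold computed by a population protocol with at most $d$ states and at most $\ell$ leaders. There are constants $c_1,c_2>0$ such that, for all sufficiently large $d$ and all $\ell\ge0$,*
$$(\ell+1)\cdot2^{2^{c_1d}}\ \le\ \eta_{\max}(d,\ell)\ \le\ (\ell+1)\cdot2^{2^{c_2d}}.$$

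Like the protocols in [4], ours rely on a construction of Mayr and Meyer. We state it for Petri nets and write configurations as sums of places.

**Lemma 4.3** ([13, Lemmas 6 and 8]). *Let $k\ge1$ and $E=2^{2^k}$. There is a Petri net $\mathcal M$ of constant width, with $O(k)$ places and transitions, that contains the reverse of each of its transitions. It has places $\mathsf s,\mathsf f,\mathsf c,\mathsf b$ with the following property. The configurations reachable from $\mathsf s+\mathsf c$ that mark $\mathsf s$ or $\mathsf f$ are exactly $\mathsf s+\mathsf c$ and $\mathsf f+\mathsf c+E\,\mathsf b$.*

*Proof of Theorem 4.1.* The protocol works in rounds. Each round uses up exactly $E$ input agents and then retires one leader. The protocol accepts when no leader remains to be retired.

Add a place $\mathsf b'$ to $\mathcal M$. Let $\mathcal M_1$ be the net in which each transition acts on $\mathsf b'$ exactly as it acts on $\mathsf b$. Let $\mathcal M_2$ be the net in which transitions leave $\mathsf b'$ untouched.

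*Roles.* A state consists of a role and an output bit. One leader is the *controller*. Its roles are $\mathsf{idle}_1$, $\mathsf{idle}_2$, $\mathsf{retire}$, and the intermediate roles introduced below. The role of any other agent is $\mathsf{free}$, $\mathsf{pending}$, $\mathsf{done}$, or a place of $\mathcal M_1$.

Input agents start as $\mathsf{free}$. The leaders are the controller in role $\mathsf{idle}_1$, one agent in role $\mathsf s$, one in role $\mathsf c$, and $\ell-3$ pending agents. All bits start at $0$.

*Interactions.* Consider a transition of $\mathcal M_i$ that consumes $p_1,\dots,p_a$ and produces $q_1,\dots,q_{a'}$. Introduce controller roles $r_0,\dots,r_{a+a'}$, where $r_0=r_{a+a'}=\mathsf{idle}_i$ and the others are fresh. Add the following interactions in both directions:
$$(r_{j-1},p_j)\leftrightarrow(r_j,\mathsf{free})\quad(1\le j\le a),$$
$$(r_{a+j-1},\mathsf{free})\leftrightarrow(r_{a+j},q_j)\quad(1\le j\le a').$$
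When the controller returns to $\mathsf{idle}_i$ through these roles, it has either changed nothing, fired the transition, or fired its reverse. A firing can be completed exactly when it is enabled in $\mathcal M_i$ and leaves a non-negative number of free agents. We also add three one-way interactions:
$$(\mathsf{idle}_1,\mathsf f)\to(\mathsf{idle}_2,\mathsf f),\qquad(\mathsf{idle}_2,\mathsf s)\to(\mathsf{retire},\mathsf s),\qquad(\mathsf{retire},\mathsf{pending})\to(\mathsf{idle}_1,\mathsf{done}).$$

The last of these sets the controller's bit to $1$. No other interaction so far changes a bit. Two further kinds of interaction change only bits. The controller may reset its bit to $0$ on meeting a pending agent, and any agent may copy the controller's bit. There are $O(k)$ states in total.

*One round.* A round starts with the controller in role $\mathsf{idle}_1$, the configuration $\mathsf s+\mathsf c$ on the places of $\mathcal M$, some agents in role $\mathsf b'$, and $F$ free agents.

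The first half simulates $\mathcal M_1$. The number of tokens on $\mathsf b'$ minus the number on $\mathsf b$ is a non-negative invariant of this net, so $\mathsf b'$ never disables a transition. By Lemma 4.3, the first half can only end in $\mathsf f+\mathsf c+E\,\mathsf b$, with $E$ additional agents in role $\mathsf b'$ and $F-2E$ free agents. The second half simulates $\mathcal M_2$. By the same lemma, it can only end in $\mathsf s+\mathsf c$, with $F-E$ free agents.

Whether both halves can be completed depends only on $F$. This property is monotone in $F$ and holds for large $F$. It is therefore equivalent to $F\ge F_0$ for some $F_0\ge2E$. All role changes within a half can be undone, so no choice of interactions can spoil a round that could be completed.

*Correctness.* Let $\eta=F_0+(\ell-4)E\ge(\ell-2)E$. If $m\ge\eta$, then from every reachable configuration all remaining pending agents can be retired. After the last retirement, the controller's bit is $1$ forever. Copying it to all agents gives a $1$-stable configuration.

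If $m<\eta$, continue from any reachable configuration until no further retirement is possible. A pending agent remains, so the controller can reset its bit to $0$, and the bit then stays $0$. Copying it to all agents gives a $0$-stable configuration. ∎

## 5 Bounds for Arbitrary Predicates

We return to protocols of width $n$, now with any number of input states, and keep the constants of Section 3. A *linear set* has the form $\mathbf b+\mathbb N\mathbf p_1+\dots+\mathbb N\mathbf p_k$, with *base* $\mathbf b$ and *periods* $\mathbf p_1,\dots,\mathbf p_k$.

**Theorem 5.1.** *Suppose that a protocol with $d$ states, $\ell$ leaders, and width $n$ computes $\varphi$. Then $\varphi^{-1}(0)$ and $\varphi^{-1}(1)$ are finite unions of linear sets whose bases have norm at most $(\ell+1)\cdot n^{16^{5d+5}}$ and whose periods have norm at most $n^{16^{4d+2}}$.*

*Proof.* Fix $\mathbf v\in\mathbb N^\Sigma$. It suffices to find a linear set within these bounds that contains $\mathbf v$ and on which $\varphi$ is constant.

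Define a polyhedron $\Pi\subseteq\mathbb R^\Sigma$ by $\mathbf u\ge\mathbf 0$ and one constraint for each $\mathbf a\in\mathbb Z^P$ with $\|\mathbf a\|\le\Delta$. The constraint is $\mathbf a\cdot(\mathbf c_0+\mathbf u)\le R$ or $\mathbf a\cdot(\mathbf c_0+\mathbf u)\ge R+1$, whichever holds for $\mathbf u=\mathbf v$. This polyhedron is pointed and contains $\mathbf v$.

By Cramer's rule, the vertices of $\Pi$ have norm at most $H(R+1+\Delta\ell)$, and its extreme rays are spanned by integer vectors of norm at most $H$. The decomposition theorem for polyhedra and Carathéodory's theorem [16] give
$$\mathbf v=\mathbf q+\lambda_1\mathbf h_1+\dots+\lambda_k\mathbf h_k.$$
Here $\mathbf q$ is a convex combination of vertices, $k\le d$, each $\lambda_j\ge0$, and each $\mathbf h_j\in\mathbb N^\Sigma$ is one of these ray vectors.

If $\mathbf a\cdot\mathbf h_j>0$, then $\mathbf a$ is unbounded above on $\Pi$, so its constraint is the lower bound $R+1$. Hence $\mathbf h_j$ is aligned with $\mathbf c_0+\mathbf u$ for every integer point $\mathbf u\in\Pi$. Let $\delta_j$ be the multiplier that Lemma 3.5 gives for $\mathbf h_j$ and $\mathbf c_0+\mathbf v$. Define
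$$\mathbf b:=\mathbf v-\sum_{j=1}^k\lfloor\lambda_j/\delta_j\rfloor\,\delta_j\mathbf h_j,\qquad L:=\mathbf b+\mathbb N\delta_1\mathbf h_1+\dots+\mathbb N\delta_k\mathbf h_k.$$
Then $\mathbf v\in L\subseteq\Pi$. The periods have norm at most $H^2\le M_{4d+2}$. The base has norm at most $H(R+1+\Delta\ell)+dH^2\le(\ell+1)M_{5d+5}$.

The vector $\min(\mathbf c_0+\mathbf u,R)$ is the same for all $\mathbf u\in L$. Indeed, if some $\mathbf h_j[p]$ is positive, then $(\mathbf c_0+\mathbf u)[p]>R$ by alignment, and all other entries are constant on $L$. Lemma 3.5 therefore gives the same multiplier $\delta_j$ at every point of $L$.

It follows that, for every $\mathbf u\in L$ and every $j$, a $\varphi(\mathbf u)$-stable configuration is reachable from $\mathbf c_0+\mathbf u+\delta_j\mathbf h_j$. Thus $\varphi(\mathbf u+\delta_j\mathbf h_j)=\varphi(\mathbf u)$, and $\varphi$ is constant on $L$. ∎

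The bound on the periods does not involve $\ell$, which has the following consequence.

**Corollary 5.2.** *A population protocol that computes $m\equiv0\pmod\mu$ has $\Omega(\log\log\mu)$ states, however many leaders it has.*

*Proof.* Infinitely many inputs are accepted, so one of the linear sets of accepted inputs has a non-zero period. This period is a multiple of $\mu$. Hence $\mu\le2^{16^{4d+2}}$. ∎

## 6 Conclusion

**Summary.** We have shown that the largest threshold computable with $d$ states and $\ell$ leaders is $(\ell+1)\cdot2^{2^{\Theta(d)}}$ (Corollary 4.2). In particular, the protocols with $O(\log\log\eta)$ states of Blondin, Esparza, and Jaax [4] and of Czerner [5] are optimal up to a constant factor, even among protocols with $\eta^{1-\varepsilon}$ leaders. This closes the gap left by Leroux [12]. The upper bound extends to every computable predicate (Theorem 5.1).

**Open Problems.** We have not optimised the constants in Corollary 4.2. It remains open whether $\frac1d\log\log\eta_{\max}(d,\ell)$ converges as $d$ grows, and whether its limit would be the same with and without leaders. We have also not shown that Corollary 5.2 is tight.

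Finally, our results concern the largest threshold for a given number of states. By a counting argument, some individual thresholds need far more than $\log\log\eta$ states [4]. We leave open a characterisation of the number of states needed for each individual $\eta$.
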